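\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\uHom}{\underline{\rm Hom}}
\newcommand{\uEnd}{\underline{\rm End}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Coh}{{\rm Coh}_{\rm f}}
\newcommand{\Vect}{{\rm Vect}}
\newcommand{\sVect}{{\rm sVect}}
\newcommand{\Ver}{{\rm Ver}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Nil}{{\rm Nil}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\red}{{\rm red}}
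\newcommand{\co}{{\rm co}}
\newcommand{\op}{{\rm op}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}

\begin{document}

\title[Module categories over group schemes in Verlinde categories]{Module categories over affine group schemes in Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{affine group scheme; Verlinde category; tensor category; exact module category; Hopf--Galois object}

\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic $p$, and let $\V$ be $\Vect$, $\sVect$, or a Verlinde category $\Ver_{p^n}$ with $1\le n\le\infty$. For every affine group scheme $G$ in $\V$, we classify the indecomposable exact module categories over the convolution category $\Coh(G)$. They are parameterized by a formal subgroup of $G$, a twisted group algebra of it, and a {\em type}. There are one or two types when $\V$ is finite, and a continuum of them when $\V=\Ver_{p^\infty}$. For $\V=\sVect$ this corrects a theorem of Gelaki. For finite $\V$ we also classify the {\em geometrical} module categories over $\Rep_\V(G)$, and find all $G$ of finite type for which there are no others. For instance, over $\overline{\mathbb{F}}_p$ this happens if and only if the reduced identity component of $G$ is solvable.
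\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$. For a finite group $G$, the indecomposable exact module categories over $\Rep(G)$ correspond to conjugacy classes of pairs $(H,\psi)$, where $H\subset G$ and $\psi\in H^2(H,k^\times)$ \cite{O,EO}. Gelaki studied the same problem for affine group schemes \cite{G1} and, when $p\ne2$, for affine supergroup schemes \cite{G2}. The main theorem of the latter paper, \cite[Theorem 5.5]{G2}, concerns finite dimensional $\OO(G)$-supermodules under convolution. It attaches two module categories to each closed subgroup with an even $2$-cocycle. Dually one gets the {\em geometrical} module categories over the category of superrepresentations of $G$. These exhaust the indecomposable exact ones if $G$ is finite, and the case of infinite $G$ is left open in \cite{G2}.

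In positive characteristic, the role of $\sVect$ is taken by the union $\Ver_{p^\infty}$ of the Verlinde categories $\Ver_p\subset\Ver_{p^2}\subset\cdots$ \cite{BE,BEO}. It was conjectured in \cite{BEO} that every symmetric tensor category of moderate growth is a representation category of an affine group scheme in $\Ver_{p^\infty}$. For finite categories this was proved in \cite{CF} (see also \cite{OAI}). Our purpose is to extend \cite{G2} in two directions. We allow group schemes in all of these categories, including $p=2$. On the representation side, we also pass from finite group schemes to the largest class of group schemes of finite type for which a classification by subgroups holds.

Let $\V$ be $\Vect$, $\sVect$ or $\Ver_{p^n}$, $1\le n\le\infty$, and let $G$ be {\em any} affine group scheme in $\V$. In Theorem \ref{main} we show that the indecomposable exact module categories over the category $\Coh(G)$ of $\OO(G)$-modules of finite length correspond bijectively to conjugacy classes of triples $(\tau,H,Z)$. Here $H$ is a formal subgroup of $G$, $Z$ is a twisted group algebra of $H$, and $\tau$ runs over a set of {\em types} which depends only on $\V$. The types are found in Theorem \ref{types}. For $\sVect$ there are two, which accounts for the $1:2$ correspondence of \cite{G2}. For $\Ver_{p^\infty}$ a type includes an infinite sequence of base $p$ digits, taken up to changing finitely many terms, and the corresponding module category is built from an infinite Steinberg tensor product.

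Next let $\V$ be finite, and let $\Rep_\V(G)$ be the category of representations of $G$ in $\V$. In Theorem \ref{geom} we classify its geometrical module categories, again for any $G$. If $G$ is of finite type, its reduced identity component $G'$ is an ordinary linear algebraic group. Theorem \ref{sharp} says that {\em every} indecomposable exact module category over $\Rep_\V(G)$ is geometrical if and only if one of the following holds:
\begin{enumerate}
\item $p=0$ and $\dim G'\le1$;
\item $p>0$, and $G'$ is solvable with maximal torus of dimension $\le 1$;
\item $k=\overline{\mathbb{F}}_p$, and $G'$ is solvable.
\end{enumerate}
For these $G$ we therefore obtain a complete classification. It covers, for example, all unipotent algebraic supergroups in characteristic $p>2$. For the remaining $G$ we construct non-geometrical module categories, but we do not classify them. (For fiber functors in characteristic $0$, see \cite{EG,G3}.)

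For $\V=\sVect$ our answers differ from \cite[Theorems 5.5 and 6.6]{G2}, which need to be corrected. One has to include a parity character of the subgroup. For $\Coh(G)$ one has to allow non-closed formal subgroups. For $\Rep_\V(G)$ one has to require that $G/H$ be affine, and to allow central extensions that are not given by cocycles. See Examples \ref{ex1}, \ref{ex2} and \ref{ex3}. From \cite{G1,G2} we use only general facts about exact module categories, and the plan of computing the internal endomorphism algebra of a simple object. Our main external inputs are \cite{CSZ,CF,CFNO}.

\section{Preliminaries}

We follow the terminology of \cite{EGNO}. Throughout, $\V$ is one of $\Vect$, $\sVect$ ($p\neq2$), or $\V_n:=\Ver_{p^n}$ ($p>0$, $1\le n\le\infty$). All of them except $\V_\infty$ are finite.

\subsection{Verlinde categories}
The only invertible objects of $\V$ are $\one$ and, if $p\ne2$ and $\V\neq\Vect$, the odd line $\Pi$. Put $\Cl_0:=\one$, and let $\Cl_1:=\one\oplus\Pi$ be the algebra with an odd generator $\theta$ such that $\theta^2=1$. Recall that $\Cl_1\cong\Cl_1^\op$ and $\Cl_1\ot\Cl_1\cong\uEnd(\one\oplus\Pi)$. The letter $\epsilon$ ranges over $\{0,1\}$ if $\Pi\in\V$, and equals $0$ otherwise. An object of $\Ind(\V)$ is {\em ordinary} if it is a direct sum of copies of $\one$. We will use the following results.

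\begin{enumerate}
\item[(V1)] \cite[Theorem 1.3]{BEO} Let $n<\infty$. For odd $p$ we have $\V_n=\V_n^+\boxtimes\sVect$. The map $\FPdim$ identifies the Grothendieck ring of $\V_n^+$ (for odd $p$) or of $\V_n$ (for $p=2$) with $\ZZ[2\cos(\pi/p^n)]$.
\item[(V2)] \cite{BEO} For $r\ge2$ there are simple objects $L^{[r]}_a\in\V_r$, $0\le a\le p-1$, of Frobenius--Perron dimension $\sin((a+1)\pi/p^r)/\sin(\pi/p^r)$. The objects $X\ot L_a^{[r]}$, with $X\in\V_{r-1}$ simple, list the simple objects of $\V_r$ without repetition. For $p=2$, the object $L_1^{[r]}\ot (L_1^{[r]})^*$ generates $\V_r^+$, which strictly contains $\V_{r-1}$.
\item[(V3)] \cite[Theorem 1.3(12)]{BEO}, \cite[Proposition 2.5]{BE} An object of $\V_\infty$ whose composition factors lie in $\V_n$ lies in $\V_{n+1}$.
\item[(V4)] \cite[Proposition 4.1]{CFNO}, \cite[Section 1.6]{CEO} For $X\in\V$, the kernel of $X\to\Hom(X,\one)^*\ot\one$ generates a nilpotent ideal of ${\rm Sym}(X)$. Consequently, if $R$ is a commutative algebra in $\Ind(\V)$ and $\Nil(R)$ is the sum of its nilpotent ideals, then $R/\Nil(R)$ is ordinary and reduced. If $R$ is finitely generated then $\Nil(R)$ is nilpotent and finitely generated.
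\item[(V5)] \cite[Proposition 4.2]{CFNO}, \cite[Section 1.5]{CEO} Any two symmetric tensor functors from a given symmetric tensor category to $\V$ are isomorphic.
\item[(V6)] Let $p>0$. Every finite symmetric tensor category has a symmetric tensor functor to some $\V_m$, $m<\infty$ \cite[Theorem 4.7]{CF}. Every nonzero object of a symmetric tensor category of moderate growth has a last nonzero alternating power, which is invertible with trivial self-braiding \cite[Section 5]{CFNO}.
\end{enumerate}

\subsection{Module categories}
Let $\D$ be a tensor category. Module categories are locally finite abelian, with biexact action. For objects $N',N$ of a $\D$-module category $\M$, we let $\uHom_\D(N',N)\in\Ind(\D)$ represent $X\mapsto\Hom(X\ot N',N)$. As in \cite{G1,G2}, $\M$ is {\em exact} if $I\ot N$ is injective in $\Ind(\M)$ for all $N\in\M$ and all injective $I\in\Ind(\D)$. We have
$$\Hom(X\ot N',I\ot N)=\Hom(X,I\ot\uHom_\D(N',N)),$$
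and tensoring with $I\neq0$ splits short exact sequences in $\Ind(\D)$ and reflects exactness. This gives the first of the following facts. For the second, see \cite[Section 3]{EO} and \cite[Section 2]{G1}.

\begin{enumerate}
\item[(M1)] $\M$ is exact if and only if $\uHom_\D$ is exact in the first variable.
\item[(M2)] Let $\M$ be indecomposable and exact. Then every nonzero module functor out of $\M$ is exact and faithful. For $0\ne\delta\in\M$, the functor $\uHom_\D(\delta,-)$ identifies $\Ind(\M)$ with the category $\Ind(\D)_A$ of right modules over $A=\uEnd_\D(\delta)$.
\end{enumerate}

For an object $\delta$ of a $\V$-module category, let $\langle\delta\rangle=\langle\delta\rangle_\V$ be the full subcategory of subquotients of the objects $U\ot\delta$, $U\in\V$.

\begin{lemma}\label{closure}
If $\V$ is finite and $\delta$ is simple, then $\langle\delta\rangle$ is an indecomposable exact $\V$-module category.
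\end{lemma}

\begin{proof}
Let $P$ be a projective generator of $\V$. Each object of $\langle\delta\rangle$ is a subquotient of a multiple of $P\ot\delta$. So $\langle\delta\rangle$ is finite \cite[Proposition 2.14]{D}, and hence is of the form $\V_A$ for an algebra $A\in\V$. The largest nilpotent ideal $J\subset A$ kills $\delta$, hence all of $\langle\delta\rangle$, so $J=0$. By \cite[Theorem 7.1]{CSZ}, an algebra without nonzero nilpotent ideals is exact. Finally, a module category generated by a simple object is indecomposable.
\end{proof}

\subsection{Group schemes and formal groups}\label{groups}
We compute in $\Ind(\V)$ with Sweedler's notation, suppressing the symmetry. An {\em affine group scheme} $G$ in $\V$ is a commutative Hopf algebra $\OO(G)\in\Ind(\V)$, and its closed subgroups are the Hopf quotients. A {\em formal group} $G$ is a cocommutative Hopf algebra $kG\in\Ind(\V)$, and its {\em formal subgroups} are the Hopf subalgebras. We write $G(k)$ for the group of grouplike elements $\one\to kG$, and $\Coh(G)$ for the tensor category of $kG$-comodules of finite length.

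An affine group scheme defines a formal group $kG:=\varinjlim(\OO(G)/I)^*$, where $I$ runs over the ideals of finite colength. In this case $\Coh(G)$ is the category of $\OO(G)$-modules of finite length under convolution. For $\V=\sVect$ it is the category ${\rm sCoh}_{\rm f}(G)$ of \cite{G2}.

Each $g\in G(k)$ gives an invertible object $\one_g\in\Coh(G)$. Applying (V4) to the duals of finite subcoalgebras of $kG$, we see that the simple objects of $\Coh(G)$ are the $\one_g\ot U$ with $U\in\V$ simple.

Let $K$ be a commutative or cocommutative Hopf algebra in $\Ind(\V)$, and $\D$ its category of comodules of finite length. We regard $\V\subset\D$ as the trivial comodules, and write $X^\co$ for coinvariants. If $A$ is a $K$-comodule algebra, we call the objects of $\Ind(\D)_A$ {\em Hopf modules}. The symbols $\Hom_A$ and $\Ext_A$ refer to $A$-modules in $\Ind(\V)$, with the coaction forgotten.

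\begin{lemma}\label{crit}
Suppose that the Hopf modules $X\ot A$, $X\in\D$, have finite length, and that simple Hopf modules have only scalar endomorphisms. Then the Hopf modules of finite length form a $\D$-module category $\M$. It is exact if $\Ext^1_A(N',J\ot N)=0$ for all $N',N\in\M$ with $N'$ simple and all injective $J\in\Ind(\V)$.
\end{lemma}

\begin{proof}
The objects $X\ot A$ generate $\Ind(\D)_A$. This gives the first claim, and $\Ind(\M)=\Ind(\D)_A$. Every injective comodule is a summand of some $J\ot K$. The map $h\ot n\mapsto hn_{-1}\ot n_0$ identifies $K\ot N$ with the Hopf module coinduced from the $A$-module $N$. Thus the functor $\Hom(-,J\ot K\ot N)$ on $\M$ is $\Hom_A(-,J\ot N)$, which is exact under our assumption.
\end{proof}

\section{Exact module categories over $\V$}

\subsection{The finite case}
An algebra $A\in\V$ is {\em Azumaya} if $U\mapsto U\ot A$ is an equivalence from $\V$ to the category of $A$-bimodules (cf. \cite{VZ}). Tensor products of Azumaya algebras are Azumaya.

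\begin{lemma}\label{azumaya}
Let $\V$ be finite. If $\V_A$ is indecomposable and exact, then $A$ is Azumaya.
\end{lemma}

\begin{proof}
The $A$-bimodules form a tensor category, whose unit object $A$ is simple. A nilpotent ideal of the center $C$ of $A$ generates a nilpotent ideal of $A$, so it is zero. By (V4), $C$ is ordinary, and $\Hom(\one,C)=k$ gives $C=\one$. Bimodule maps $U\ot A\to U'\ot A$ are the same as morphisms $U'^*\ot U\to C$, so our tensor functor is fully faithful. Its source and target have equal Frobenius--Perron dimensions, so it is an equivalence \cite[Proposition 6.3.3, Corollary 7.16.7]{EGNO}.
\end{proof}

The next proposition is classical for $\Vect$ and $\sVect$, and known for $\Ver_p$ (see \cite[Section 3]{E}). The proof combines the Goldman element of an Azumaya algebra \cite{KO} with the idea, as in \cite{DN}, of realizing a Brauer class by a symmetric graded extension.

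\begin{proposition}\label{finite}
If $\V$ is finite, its indecomposable exact module categories are the categories $\V_{\Cl_\epsilon}$.
\end{proposition}

\begin{proof}
We may assume that $\V=\V_n$. We show that every Azumaya algebra $A$ is Morita equivalent to some $\Cl_\epsilon$.

{\em Step 1.} Twisting the regular $A\ot A$-bimodule by the flip automorphism gives an invertible bimodule, hence an invertible object $\ell(A)\in\V$. Clearly $\ell(A\ot A')=\ell(A)\ot\ell(A')$. Also $\ell(\Cl_1)=\Pi$, since the odd element $\theta\ot1-1\ot\theta$ implements the flip. After tensoring $A$ with $\Cl_1$ if necessary, we may assume that $\ell(A)=\one$. It then suffices to show that $A\cong Y\ot Y^*$ for some $Y\in\V$.

The flip is now conjugation by a unit $t\in\Hom(\one,A\ot A)$. As $t^2$ is central, we can normalize $t$ so that $t^2=1$. Then $t_{12}t_{23}t_{12}=t_{13}=t_{23}t_{12}t_{23}$. Hence we get homomorphisms $S_a\to\Hom(\one,A^{\ot a})^\times$, $w\mapsto t_w$, such that conjugation by $t_w$ is the permutation $w$. The same $t$ serves for $A^\op$.

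Let $\T_{a,b}$ be the category of right modules over $A^{\ot a}\ot(A^\op)^{\ot b}$ in $\V$, and $\T:=\bigoplus_{a,b\ge0}\T_{a,b}$. The tensor product of $\V$ makes $\T$ a monoidal category. Follow the symmetry of $\V$ by the action of $t_w\ot t_{w'}$, where $w,w'$ are the relevant block transpositions. The result is a module map, and it defines a symmetry $c$ on $\T$ because $w\mapsto t_w$ is a homomorphism.

{\em Step 2.} We use the following orbit construction twice. Let $\mathcal{S}$ be a symmetric monoidal category graded by $\Gamma=\ZZ_{\ge0}^2$ or $\ZZ$. Let $U$ be an object of degree $u\ne0$, such that $c_{U,U}=\id$ and each $-\ot U:\mathcal{S}_\gamma\to\mathcal{S}_{\gamma+u}$ is an equivalence. Define $\mathcal{S}/U$ by keeping the objects, and taking as morphisms between homogeneous objects
$$\varinjlim\Hom(M\ot U^{\ot i},M'\ot U^{\ot j}),\qquad\deg M+iu=\deg M'+ju.$$
Permutations act trivially on powers of $U$, so $\mathcal{S}/U$ is symmetric monoidal. It is graded by $\Gamma/u$, each $\mathcal{S}_\gamma$ is equivalent to the corresponding component of $\mathcal{S}/U$, and $U\cong\one$ in $\mathcal{S}/U$.

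First take $\mathcal{S}=\T$ and the regular bimodule $U=A\in\T_{1,1}$. Tensoring with $U$ is an equivalence since $A$ is Azumaya. The map $c_{U,U}$ is the flip followed by conjugation by $t$, so it is the identity. Thus we get a $\ZZ$-graded category $\mathcal{W}:=\T/U$ with $\mathcal{W}_0=\V$.

We claim that $\mathcal{W}$ is rigid. Let $X:=A\in\T_{1,0}$. For $M\in\T_{a,b}$ with $a\ge1$, let $M^\flat\in\T_{a-1,b}$ be obtained by forgetting the action of the first factor $A$. Then $\Hom(X\ot N,M)=\Hom(N,M^\flat)$ and $(M\ot M')^\flat=M^\flat\ot M'$. Hence $U^\flat$ is dual to $X$ in $\mathcal{W}$. Likewise $A^\op\in\T_{0,1}$ has a dual, and so all free modules have duals. Every object is the cokernel of a map $f$ of free modules. Since $\ot$ is exact, it has the dual ${\rm Ker}(f^*)$.

So $\mathcal{W}$ is a symmetric tensor category. In it $X\ot X^*\cong A$ as algebras, since both are $\uEnd_\V(X)$. It has moderate growth, because the length of a homogeneous object $M$ is at most $\FPdim(M\ot M^*)$. By (V6), some alternating power $U'$ of $X$, of positive degree, is invertible with trivial self-braiding. Then $\mathcal{W}/U'$ is a finite symmetric tensor category. By (V6) it has a symmetric tensor functor to some $\V_m$, $m\geq n$, and by (V5) this functor extends the inclusion of $\V$. Therefore $A\cong Y\ot Y^*$ for some $Y\in\V_m$.

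{\em Step 3.} It remains to see that $Y\in\V_n$. Let $Y_0\subset Y$ be simple. Both $Y_0\ot Y_0^*$ and $Y_0^*\ot Y$ are subquotients of $A$, and $Y\subset Y_0\ot Y_0^*\ot Y$. So it is enough to prove that $Y_0\in\V_n$. If not, then $Y_0=Y'\ot L$ with $L=L_a^{[r]}$, $r>n$, $a\ne0$, and $L\ot L^*\subset Y_0\ot Y_0^*$ lies in $\V_{r-1}$. For $p=2$ this contradicts (V2). For odd $p$, the field $F_r=\mathbb{Q}(\cos(\pi/p^r))$ has odd degree over $F_{r-1}$, so $\FPdim(L)^2\in F_{r-1}$ forces $\FPdim(L)\in F_{r-1}$. By (V1), the class of $L$ or of $\Pi\ot L$ is then a rational combination of classes from $\V_{r-1}$, which is absurd.
\end{proof}

\subsection{Types}
\begin{definition}
If $\V$ is finite, a {\em type} is a value $\tau=\epsilon$, and $B_\tau:=\Cl_\epsilon$. If $\V=\V_\infty$, a {\em type} is a pair $\tau=(\epsilon,[a])$. Here $a=(a_2,a_3,\dots)$ is a sequence in $\{0,\dots,p-1\}$, and $[a]$ is its class modulo changes of finitely many terms. In this case we choose a representative $a$, and put
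$$B_\tau:=\Cl_\epsilon\ot\bigotimes_{r\ge2}\uEnd\big(L^{[r]}_{a_r}\big).$$
In both cases, $\V_\tau$ is the category of right $B_\tau$-modules in $\Ind(\V)$ which have finite length as modules.
\end{definition}

The {\em centralizer} $E^B$ of an algebra $B$ in a $B$-bimodule $E$ is the largest subobject on which the two actions agree.

\begin{theorem}\label{types}
The following hold:
\begin{enumerate}
\item The $\V_\tau$ are pairwise inequivalent indecomposable exact $\V$-module categories. Up to equivalence $\V_\tau$ depends only on $\tau$, and $B_\tau$ is a simple object of it.
\item If $\delta$ is a simple object of any $\V$-module category, then $\langle\delta\rangle\cong\V_\tau$ for a unique $\tau$, called the type of $\delta$.
\item Let $B=\uEnd_\V(S)$, where $S\in\V_\tau$ is simple. Let $E$ be a $B$-bimodule which is a directed union of sub-bimodules having finite length as right modules. Then the action map $E^B\ot B\to E$ is an isomorphism. Moreover, $(U\ot B)^B=U$ for all $U\in\Ind(\V)$.
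\end{enumerate}
\end{theorem}

\begin{proof}
In any of the categories $\V$, the simple $\Cl_\epsilon$-modules are the $X\ot\Cl_\epsilon$ with $X$ simple, and $X\ot\Cl_\epsilon$ is simple only if $X$ is. Tensoring with $\Pi$ fixes all of them if $\epsilon=1$, and none if $\epsilon=0$. For finite $\V$ the theorem now follows from Lemmas \ref{closure}, \ref{azumaya} and Proposition \ref{finite}.

Let $\V=\V_\infty$ and $\N^m:=(\V_m)_{\Cl_\epsilon}$. Since $\Cl_\epsilon$ is Azumaya, for $m\le m'$ we have an equivalence
\begin{equation}\label{functors}
\V_{m'}\xrightarrow{\cong}{\rm Fun}_{\V_m}(\N^m,\N^{m'}),\qquad Y\mapsto Y\ot-.
\end{equation}

(1) Let $L=L_b^{[m+1]}$. We claim that $L\ot-$ embeds $\N^m$ in $\N^{m+1}$ as a full subcategory closed under subquotients. It suffices to treat $\epsilon=0$. By the finite case $\langle L\rangle_{\V_m}\cong\V_m$, as $\Pi$ does not fix $L$. The object $Y\in\V_m$ corresponding to $L$ has simple tensor product with every simple object, by (V2). In particular $Y^*\ot Y$ is simple, so $Y$ is invertible. This proves the claim.

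Let $\N$ be the union of the chain $\N^1\subset\N^2\subset\cdots$ defined by the objects $L^{[r]}_{a_r}$. It is a $\V$-module category which depends only on $\tau$. Its internal Hom is the union of those of the $\N^m$, so it is exact by (M1). It is generated by the simple object $\Cl_\epsilon\in\N^1$, whose internal End is $B_\tau$. Hence $\N\cong\V_\tau$ by (M2). For any simple $S\in\N$ and all large $r$, we have
$$\FPdim\,\uEnd_{\V_r}(S)=\FPdim\big(L^{[r]}_{a_r}\big)^2\,\FPdim\,\uEnd_{\V_{r-1}}(S).$$
The dimension of $L_b^{[r]}$ is strictly increasing in $b$, so $\N$ determines $[a]$. The action of $\Pi$ determines $\epsilon$.

(2) The category $\langle\delta\rangle$ is the union of the categories $\langle\delta\rangle_{\V_m}\cong\N^m$, where $\epsilon$ is independent of $m$. By (\ref{functors}), the $m$-th inclusion is $Y\ot-$ for some $Y\in\V_{m+1}$. It preserves simple objects. Hence $Y=Y'\ot L_b^{[m+1]}$ with $Y'\in\V_m$ simple, and $Y'^*\ot Y$ is simple. So $Y'$ is invertible. Adjusting the equivalences $\langle\delta\rangle_{\V_m}\cong\N^m$ one after another, we can make every $Y'$ trivial, and we obtain a chain as in (1).

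(3) Let $E$ have finite length as a right module. By (M2), $F:=-\ot_BE$ is a module endofunctor of $\N$. Choose $n$ such that $F$ takes the generator $\Cl_\epsilon\in\N^1$ into $\N^n$. Then $F$ preserves $\N^m$ for $m\ge n$, and by (\ref{functors}) it restricts there to $U_m\ot-$ for some $U_m\in\V_m$. These restrictions are glued by isomorphisms
$$U_{m+1}\ot L\cong U_m\ot L,\qquad L=L^{[m+1]}_{a_{m+1}}.$$
By (V1), $L$ is not a zero divisor in the Grothendieck ring. So all $U_m$ have the same composition factors as $U_n$, and by (V3) they all lie in $\V_{n+1}$. Since $-\ot L$ is fully faithful on $\V_m$, for $m>n$ the gluing maps come from isomorphisms $U_{m+1}\cong U_m$. Thus $F\cong U\ot-$ as a module functor, that is, $E\cong U\ot B$ as a bimodule, for some $U\in\V$.

In the same way, (\ref{functors}) shows that morphisms of module functors from $U'\ot-$ to $U\ot-$ are just morphisms $U'\to U$. This says that $(U\ot B)^B=U$. Both assertions pass to directed unions.
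\end{proof}

\section{Twisted group algebras}

We replace $2$-cocycles by Hopf--Galois objects and their duals.

\begin{definition}\label{twisted}
\begin{enumerate}
\item A {\em twisted group algebra} of a formal group $H$ is a nonzero $kH$-comodule algebra $Z\in\Ind(\V)$ such that the map
$$\beta:Z\ot Z\to kH\ot Z,\qquad a\ot b\mapsto a_{-1}\ot a_0b,$$
is an isomorphism.
\item A {\em twisted function coalgebra} of an affine group scheme $H$ is a nonzero $\OO(H)$-module coalgebra $Q\in\Ind(\V)$ such that the map
$$\beta':\OO(H)\ot Q\to Q\ot Q,\qquad f\ot q\mapsto fq_1\ot q_2,$$
is an isomorphism.
\end{enumerate}
\end{definition}

A $2$-cocycle $\Psi$ gives examples of both kinds, namely $kH$ with the product $\Psi(a_1,b_1)a_2b_2$, and the coalgebra $\OO(H)_\Psi$ of \cite{G2}. In (1), $\beta$ identifies Hopf modules with descent data for $\one\to Z$. So by faithfully flat descent, as in \cite{Sn}, the functor $U\mapsto U\ot Z$ is an equivalence from $\Ind(\V)$ to Hopf modules. In particular, $Z^\co=\one$. We need the following converse.

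\begin{proposition}\label{galois}
The following hold:
\begin{enumerate}
\item Let $G$ be a formal group, and $Z\neq0$ a $kG$-comodule algebra. Assume that for all $U\in\Ind(\V)$, every Hopf submodule of $U\ot Z$ has the form $U'\ot Z$ with $U'\subset U$. Then $Z$ is a twisted group algebra of a unique formal subgroup $H\subset G$.
\item Let $G$ be an affine group scheme, and $Q\ne0$ an $\OO(G)$-module coalgebra. Assume that for all $U\in\Ind(\V)$, every subobject of $U\ot Q$ which is an $\OO(G)$-submodule and a right $Q$-subcomodule has the form $U'\ot Q$. Then $Q$ is a twisted function coalgebra of a unique closed subgroup $H\subset G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $K=kG$, with antipode ${\rm s}$, and consider the right $Z$-linear map $\beta:Z\ot Z\to K\ot Z$. By cocommutativity, it is colinear for each of the following pairs of coactions:
\begin{enumerate}
\item[(a)] on the first factor of $Z\ot Z$, and on the first factor of $K\ot Z$;
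\item[(b)] diagonally on $Z\ot Z$, and on the second factor of $K\ot Z$;
\item[(c)] on the second factor of $Z\ot Z$, and by $h\ot z\mapsto {\rm s}(h_1)z_{-1}\ot h_2\ot z_0$ on $K\ot Z$.
\end{enumerate}
By (c), ${\rm Ker}(\beta)=U'\ot Z$ for some $U'\subset Z$. On $Z\ot\one$ the map $\beta$ is the coaction $\rho$, which is injective. So $U'=0$. By (b), ${\rm Im}(\beta)=L\ot Z$ for some $L\subset K$, and $L$ contains the unit. By (a) we have $\Delta(L)\subset K\ot L$, so $L$ is a subcoalgebra by cocommutativity.

In the algebra $K\ot Z$ we have $L\ot Z=\rho(Z)(\one\ot Z)$. Hence
$$LL\ot Z=\rho(Z)(\one\ot Z)(L\ot\one)=\rho(Z)(L\ot Z)=L\ot Z,$$
and $L$ is a sub-bialgebra. As in \cite{Sb}, consider the two maps $Z^{\ot3}\to L\ot L\ot Z$ which send $a\ot b\ot c$ to
$$a_{-1}\ot b_{-1}\ot a_0b_0c\quad\text{and}\quad a_{-2}\ot a_{-1}b_{-1}\ot a_0b_0c.$$
Each is a composite of two copies of $\beta$, so is an isomorphism. Therefore $h\ot h'\mapsto h_1\ot h_2h'$ is an automorphism of $L\ot L$, which means that $L$ is a Hopf algebra. Put $kH:=L$. It is unique, being determined by ${\rm Im}(\beta)$.

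(2) The proof of (1) works in any abelian symmetric monoidal category in which tensoring with a nonzero object is exact and faithful. Apply it to $\Ind(\V)^\op$.
\end{proof}

The next proposition relates Definition \ref{twisted} to the data of \cite{G2}.

\begin{proposition}\label{cocycles}
Let $\V$ be semisimple. Then the isomorphism classes of twisted group algebras of a formal group $H$ correspond bijectively to pairs $(\chi,\Psi)$, where $\chi:H(k)\to\ZZ/2$ is a homomorphism (trivial if $\Pi\notin\V$), and $\Psi$ is the cohomology class of an invertible $2$-cocycle $kH\ot kH\to\one$.
\end{proposition}

\begin{proof}
For $g\in H(k)$, let $Z_g\subset Z$ be the largest subobject on which the coaction is $g\ot\id$. Restricting $\beta$ shows that multiplication gives $Z_g\ot Z_{g'}\cong Z_{gg'}$. Hence $Z_g\cong\Pi^{\ot\chi(g)}$ for a homomorphism $\chi=\chi_Z$.

Any $\chi$ gives a $\ZZ/2$-grading of $kH$, and so a grading $Z=Z^{(0)}\oplus Z^{(1)}$. The subalgebra $Z^{(0)}\oplus Z^{(1)}\theta\subset Z\ot\Cl_1$ is a twisted group algebra with character $\chi_Z+\chi$. Repeating this operation returns $Z$, after rescaling $Z^{(1)}$ by $\sqrt{-1}$. So it suffices to treat $\chi_Z=0$.

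In this case the comodules $Z$ and $kH$ have isomorphic socles. Since $\V$ is semisimple, $Z$ is a summand of $Z\ot Z\cong kH\ot Z$ (with the coactions (a)), so it is injective. Thus $Z\cong kH$ as a comodule. Galois objects with this normal basis property are classified by classes of invertible $2$-cocycles \cite{DT}; the proof is by formulas valid in any symmetric monoidal category.
\end{proof}

\section{Exact module categories over $\Coh(G)$}

Let $G$ be a formal group in $\V$, for example the one defined by an affine group scheme, and let $\D:=\Coh(G)$. Let $\tau$ be a type, $H\subset G$ a formal subgroup, and $Z$ a twisted group algebra of $H$. Define $\M(\tau,H,Z)$ to be the category of Hopf modules of finite length over the $kG$-comodule algebra $B_\tau\ot Z$.

An element $g\in G(k)$ takes $(H,Z)$ to $(gHg^{-1},\one_g\ot Z\ot\one_{g^{-1}})$. We call two triples {\em conjugate} if they have the same type and their pairs $(H,Z)$ are related in this way, up to an isomorphism of comodule algebras.

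\begin{proposition}\label{exist}
$\M(\tau,H,Z)$ is an indecomposable exact $\D$-module category. Its simple objects are the $\one_g\ot S\ot Z$, with $g\in G(k)$ and $S\in\V_\tau$ simple, and
\begin{equation}\label{end}
\uEnd_\D(\one_g\ot S\ot Z)\cong\uEnd_\V(S)\ot(\one_g\ot Z\ot\one_{g^{-1}}).
\end{equation}
\end{proposition}

\begin{proof}
Put $B=B_\tau$ and $A=B\ot Z$. By descent, $S\mapsto S\ot Z$ identifies $\Ind(\V_\tau)$ with the category of Hopf modules whose coaction lands in $kH$. This subcategory is closed under subquotients. For $X\in\D$, the object $X\ot A$ has a finite filtration with quotients $\one_g\ot(U\ot B)\ot Z$, $U\in\V$, so it has finite length. It also follows that the simple Hopf modules are as stated, that they have scalar endomorphisms, and that the simple object $A$ generates them all.

As an $A$-module, a simple Hopf module is $S\ot_BA$. The functor $-\ot_BA$ is exact, so for injective $J\in\Ind(\V)$ and any Hopf module $N$,
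$$\Ext^1_A(S\ot_BA,J\ot N)=\Ext^1_B(S,J\ot N).$$
This vanishes because $\V_\tau$ is exact. Hence Lemma \ref{crit} applies.

The natural map $\uHom_\V(S,S')\ot Z\to\uHom_\D(S\ot Z,S'\ot Z)$ is compatible with composition, and is an isomorphism for $S=U\ot B$. Both sides turn cokernels in $S$ into kernels, so it is always an isomorphism. This gives (\ref{end}).
\end{proof}

We come to our first main result.

\begin{theorem}\label{main}
Let $\V$ be $\Vect$, $\sVect$ or $\Ver_{p^n}$ with $1\le n\le\infty$, and let $G$ be an affine group scheme or a formal group in $\V$. Then $(\tau,H,Z)\mapsto\M(\tau,H,Z)$ is a bijection from conjugacy classes of triples to equivalence classes of indecomposable exact module categories over $\Coh(G)$.
\end{theorem}

\begin{proof}
Let $\M$ be indecomposable and exact, and let $\delta\in\M$ be simple, of type $\tau$. Put $A:=\uEnd_\D(\delta)$ and $B:=A^\co=\uEnd_\V(\delta)$. Let $Z:=A^B$.

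We first show that $A=Z\ot B$. As a $B$-bimodule, $A\cong(kG\ot A)^\co$. This is the directed union of the bimodules
$$(X\ot A)^\co=\uHom_\V(\delta,X\ot\delta),$$
where $X\subset kG$ runs over subcomodules of finite length. The functor $\uHom_\V(\delta,-)$ is left exact. It takes a simple object to a simple right $B$-module if that object lies in $\langle\delta\rangle$, and to zero otherwise. So each $(X\ot A)^\co$ has finite length as a right $B$-module. By Theorem \ref{types}(3), multiplication $Z\ot B\to A$ is an isomorphism of algebras. The coaction on $A$ is $B$-bilinear and $(kG\ot A)^B=kG\ot Z$, so $Z$ is a comodule subalgebra. Moreover, $Z^\co=B^B=\one$.

Next we check the hypothesis of Proposition \ref{galois}(1). Let $N\subset U\ot Z$ be a Hopf submodule, and put $U':=N^\co\subset U$. Under (M2), $N\ot B\subset U\ot A$ corresponds to a subobject of $U\ot\delta$. It lies in $\Ind\langle\delta\rangle$, so it is a quotient of $U''\ot\delta$ for some $U''\in\Ind(\V)$, by (M2) applied to $\langle\delta\rangle$. In other words, $N\ot B$ is generated over $A$ by its coinvariants $U'\ot B$. Hence $N\ot B=U'\ot Z\ot B$, and $N=U'\ot Z$.

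Thus $Z$ is a twisted group algebra of a formal subgroup $H$, and we have attached a triple $(\tau,H,Z)$ to the pair $(\M,\delta)$. By Theorem \ref{types}, we may choose $\delta$ so that $B=B_\tau$. Then $\M\cong\M(\tau,H,Z)$ by (M2).

Finally, apply this construction to a simple object $\one_g\ot S\ot Z$ of $\M(\tau,H,Z)$. Its type is $\tau$. By (\ref{end}) and Theorem \ref{types}(3), we obtain the conjugate of $(\tau,H,Z)$ by $g$. So the module category determines the conjugacy class of the triple. Conversely, (\ref{end}) with $S=B_\tau$ and (M2) show that conjugate triples give equivalent module categories.
\end{proof}

\begin{corollary}\label{super}
Let $p\ne2$, and let $G$ be an affine supergroup scheme. The indecomposable exact module categories over ${\rm sCoh}_{\rm f}(G)$ are in $2:1$ correspondence with conjugacy classes of triples $(H,\chi,\Psi)$, where $H\subset G$ is a formal subgroup, $\chi\in\Hom(H(k),\ZZ/2)$, and $\Psi$ is the class of an even $2$-cocycle on $H$. \qed
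\end{corollary}

\begin{example}\label{ex1}
For $G=\ZZ/2$, the category ${\rm sCoh}_{\rm f}(G)$ consists of $(\ZZ/2)^2$-graded vector spaces. It has six indecomposable exact module categories, since $(\ZZ/2)^2$ has five subgroups and the largest has two cohomology classes. Corollary \ref{super} gives six. The statement of \cite[Theorem 5.5]{G2}, in which $\chi$ is absent, gives four.
\end{example}

\begin{example}\label{ex2}
Let $p=0$, and let $G$ be an algebraic supergroup. By the Cartier--Gabriel--Kostant theorem, a formal subgroup is an arbitrary subgroup $\Gamma\subset G(k)$ together with a $\Gamma$-stable subalgebra $\mathfrak{h}\subset{\rm Lie}(G)$. For $G=\GG_a$, $\Gamma=0$ and $\mathfrak{h}={\rm Lie}(G)$, we obtain the semisimple category of supervector spaces graded by $(k,+)$. It does not arise from a closed subgroup.
\end{example}

\begin{example}
For $\V=\Ver_{p^\infty}$, each pair $(H,Z)$ gives a continuum of pairwise inequivalent module categories. In particular, taking $G=1$, the $\V_\tau$ are all the indecomposable exact module categories over $\Ver_{p^\infty}$. Only those with $[a]=[0]$ come from algebras of finite length.
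\end{example}

\section{Exact module categories over $\Rep_\V(G)$}

In this section $\V$ is finite, $G$ is an affine group scheme in $\V$, and $\C:=\Rep_\V(G)$ is the category of right $\OO(G)$-comodules of finite length. For $\V=\sVect$ this is the category ${\rm sRep}(G)$ of \cite{G2}. We say that $G$ is {\em of finite type} if the algebra $\OO(G)$ is finitely generated.

\subsection{Exact subgroups}
For a closed subgroup $H\subset G$, let $\ind=\ind_H^G$ be the right adjoint of restriction on ind-objects. It satisfies $\ind(W\ot X)=W\ot\ind(X)$ for every $G$-module $W$. Put $R_H:=\ind(\one)\subset\OO(G)$. We call $H$ {\em exact} if $\ind$ is exact. A subgroup of an ordinary linear algebraic group is exact if and only if the quotient is affine \cite{CPS}. Quotients in tensor categories are studied in \cite{CS}; we prove what we need directly.

\begin{lemma}\label{exactsub}
Suppose that $X\mapsto\ind(X\ot E)$ is exact for some nonzero $E\in\Rep_\V(H)$. Then $H$ is exact, and the counit $\ind(X)\to X$ is surjective for all $X$.
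\end{lemma}

\begin{proof}
Replacing $E$ by $E\ot E^*$, we may assume that there is a surjection ${\rm tr}:E\to\one$. Consider the composite
$$\OO(G)\ot\ind(X\ot E)\to\ind(\OO(H)\ot X\ot E)\to\OO(H)\ot X\ot E.$$
The first map is induced by $\OO(G)\to\OO(H)$, and is surjective by assumption. The second is the counit of a cofree comodule, so it is surjective too. The composite is the tensor product of $\OO(G)\to\OO(H)$ with the counit of $X\ot E$. Hence the counit is surjective for $X\ot E$, and then for its quotient $X$.

In particular, the image $\mathfrak{a}$ of $\ind({\rm tr}):\ind(E)\to R_H$ is a nonzero $G$-stable ideal. Let $W\subset\mathfrak{a}$ be a nonzero $G$-submodule of finite length. The adjoint $H$-map $W\to\one$ is surjective, so our assumption gives $W\cdot\ind(E)=\ind(E)$. Thus $\mathfrak{a}=W\mathfrak{a}$. It follows that $\mathfrak{a}=WR_H$ is finitely generated and idempotent. Hence, in the image of $R_H$ in the ordinary algebra $\OO(G)/\Nil(\OO(G))$, the image of $\mathfrak{a}$ is generated by an idempotent. This idempotent is $1$, since the nonzero $G$-stable ideal $\mathfrak{a}\OO(G)$ equals $\OO(G)$. So the unit of $R_H/\mathfrak{a}$ is nilpotent, and $\mathfrak{a}=R_H$.

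Now let $X\to X'$ be surjective. Then $\ind(X\ot E)\to\ind(X'\ot E)$ is surjective. So is $\ind(X'\ot E)\to\ind(X')$, as its image contains $\ind(X')\mathfrak{a}$. The composite factors through $\ind(X)$, so $\ind$ is exact.
\end{proof}

Let $H$ be exact. By the lemma $\ind$ is faithful, so by the Barr--Beck theorem it gives a symmetric monoidal equivalence
\begin{equation}\label{bb}
\Ind(\Rep_\V(H))\cong\Ind(\C)_{R_H}.
\end{equation}
Its inverse is the fiber at the base point $R_H\to\one$. Also, every $X\in\Rep_\V(H)$ is a quotient of an object of $\C$, so $\ind(X)$ is a finitely generated $R_H$-module.

If $G$ is of finite type, then by (V4) the quotient $\OO(G)/\Nil(\OO(G))$ and its tensor square are ordinary and reduced. So it is the function algebra of a linear algebraic group $G_\red\subset G$. Let $G'$ be the identity component of $G_\red$.

\begin{lemma}\label{index}
Let $G$ be of finite type. Then induction from $G_\red$ or from $G'$ to $G$ is exact and faithful, and preserves finite length. A closed subgroup $H\subset G$ is exact if and only if $G_\red/H_\red$ is affine.
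\end{lemma}

\begin{proof}
Let $\Gamma$ be $G_\red$ or $G'$, and $I=\Nil(\OO(G))$. Each $I^j/I^{j+1}$ is a finitely generated $G_\red$-equivariant $\OO(G_\red)$-module. So as a $\Gamma$-module it is $U_j\ot\OO(\Gamma)$ with $U_j\in\V$, and $U_j=0$ for large $j$. Cofree comodules have no higher Hochschild cohomology. Therefore $\ind_\Gamma^G(X)=(\OO(G)\ot X)^\Gamma$ has a natural finite filtration with quotients $U_j\ot X$. This proves the first claim.

For the second, use
$$\ind_H^G\circ\ind_{H_\red}^H=\ind_{G_\red}^G\circ\ind_{H_\red}^{G_\red}.$$
By the first claim and \cite{CPS}, this functor is exact if and only if $G_\red/H_\red$ is affine. It is exact if $H$ is. Conversely, if it is exact then so is $X\mapsto\ind_H^G(X\ot\ind_{H_\red}^H(\one))$, and Lemma \ref{exactsub} applies.
\end{proof}

\subsection{Geometrical module categories}
The forgetful functor makes $\V$ a $\C$-module category.

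\begin{definition}
An indecomposable exact $\C$-module category $\M$ is {\em geometrical} if there is a nonzero module functor $\M\to\V$.
\end{definition}

In \cite{G2} the functors go in the opposite direction, which makes no difference for finite $G$. Our choice makes the regular module geometrical without passing to ind-objects. If $\Ind(\M)=\Ind(\C)_A$ as in (M2), then the module functors $\M\to\V$ are the functors $-\ot_AP$, where $P$ is a left $A$-module in $\V$. Thus $\M$ is geometrical if and only if $A$ has a nonzero module in $\V$, left or (by duality) right.

Let $Q$ be a twisted function coalgebra of a closed subgroup $H\subset G$. The right $Q$-comodules in $\V$ form a module category $\N_0(H,Q)$ over $\Rep_\V(H)$, and so over $\C$. The coaction on $X\ot Y$ is
\begin{equation}\label{coaction}
x\ot y\mapsto x_0\ot y_0\ot x_1y_1.
\end{equation}
If $\Pi\in\V$, let $\N_1(H,Q)$ be the category of $\Cl_1$-modules in $\N_0(H,Q)$. Passing to $\Cl_1$-modules is an involution on equivalence classes of $\C$-module categories. It preserves indecomposability, and also exactness since $\Cl_1$ is separable.

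\begin{proposition}\label{Nexact}
$\N_\epsilon(H,Q)$ is exact over $\C$ if and only if $H$ is exact. In this case it is indecomposable and geometrical, and for each object $Y$ the algebra $\uEnd_\C(Y)$ is a finitely generated module over its center.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be the counit of $Q$, and $d:=(\id\ot\varepsilon)\beta'^{-1}$. This is the dual of the translation map of a Galois object. It is a coalgebra map $Q\ot Q^{\rm cop}\to\OO(H)$, and
$$d(fq_1\ot q_2)=\varepsilon(q)f,\qquad d(q\ot q'_1)q'_2=\varepsilon(q')q.$$
So for $Y,Y'\in\N_0(H,Q)$, the object $Y'\ot Y^*$ is an $H$-module. The two identities say that coevaluation and evaluation are colinear, so this $H$-module is the internal Hom over $\Rep_\V(H)$. Hence
$$\uHom_\C(Y,Y')=\ind(Y'\ot Y^*).$$
If $H$ is exact, this is exact in $Y$ and nonzero for $Y,Y'\ne0$. So $\N_0(H,Q)$ is exact and indecomposable. Conversely, if $\N_0(H,Q)$ is exact then the module functor $\uHom_\C(Y,-)$ is exact. Then $X\mapsto\ind(X\ot Y\ot Y^*)$ is exact, and so $H$ is exact by Lemma \ref{exactsub}. The same assertions for $\epsilon=1$ follow.

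The forgetful functor shows that $\N_\epsilon(H,Q)$ is geometrical. For either $\epsilon$, $\uEnd_\C(Y)$ is induced from an algebra in $\Rep_\V(H)$. So it is finitely generated over $R_H$, which is central.
\end{proof}

\begin{theorem}\label{geom}
Let $\V$ be finite, and let $G$ be an affine group scheme in $\V$. The geometrical module categories over $\Rep_\V(G)$ are the $\N_\epsilon(H,Q)$, where $H\subset G$ is an exact closed subgroup and $Q$ is a twisted function coalgebra of $H$. Two of them are equivalent if and only if they have the same $\epsilon$ and their pairs $(H,Q)$ are $G(k)$-conjugate up to isomorphism.
\end{theorem}

\begin{proof}
Let $\M$ be geometrical, with $\Ind(\M)=\Ind(\C)_A$. By Theorem \ref{types}(2), $A$ has a simple left module $P\in\V$ whose internal End over $\V$, as an $A$-module, is $\Cl_\epsilon$. If $\epsilon=1$, then $P$ is a simple $A\ot\Cl_1$-module with internal End equal to $\one$. So, after passing to $\Cl_1$-modules in $\M$ if necessary, we may assume that $\epsilon=0$. Then every $A$-submodule of $U\ot P^*$, $U\in\Ind(\V)$, has the form $U'\ot P^*$.

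The functor $\omega=-\ot_AP$ is exact and faithful by (M2). Its right adjoint is $U\mapsto U\ot P^*\ot\OO(G)$, where $P^*\ot\OO(G)$ is the Hopf module coinduced from $P^*$. By the Barr--Beck theorem, $\omega$ identifies $\Ind(\M)$ with the right comodules over the coalgebra $Q:=\omega(P^*\ot\OO(G))$.

Multiplication makes $P^*\ot\OO(G)$ a module in $\Ind(\M)$ over the algebra $\OO(G)\in\Ind(\C)$. Thus $\OO(G)$ acts on $Q$. The module structure of the right adjoint of $\omega$ moves $X\in\C$ past $\OO(G)$ by $x\ot f\mapsto x_0\ot x_1f$. Therefore the coaction on $\omega(X\ot N)=X\ot\omega(N)$ is given by (\ref{coaction}). It follows that $Q$ is a module coalgebra, and that $\OO(G)$-modules in $\Ind(\M)$ are the $Q$-comodules with a compatible $\OO(G)$-action.

On the other hand, by the fundamental theorem of Hopf modules, taking $G$-invariants identifies $\OO(G)$-modules in $\Ind(\C)_A$ with $A$-modules in $\Ind(\V)$. Under this identification $U\ot Q$ corresponds to $U\ot P^*$. Hence Proposition \ref{galois}(2) applies, and $\M\cong\N_0(H,Q)$. By Proposition \ref{Nexact}, $H$ is exact.

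It remains to prove uniqueness; conjugate pairs clearly give equivalent categories. The pair $(H,Q)$ depends only on the module functor $\omega$. It does not change if $\omega$ is replaced by $\Pi\ot\omega$, and it is conjugated if $P$ is twisted by an element of $G(k)$. So let $\M=\N_0(H,Q)$ and $A=\ind(Y\ot Y^*)$, and let $P$ be any simple $A$-module in $\V$. By (V4), the central subalgebra $R_H$ acts on $P$ through a homomorphism $x:R_H\to\one$.

By (\ref{bb}), the fiber at $x$ is a symmetric monoidal functor $\Rep_\V(H)\to\V$. It is a $\C$-module functor out of the exact module category $\N_0(H,\OO(H))$, so it is exact. By (V5), it is isomorphic to the fiber at the base point. After composing with a tensor automorphism of $\id_\V$, we may assume that this isomorphism is the identity on $\V$. Its restriction to $\C$ is then an element of $G(k)$ which carries the base point to $x$.

Thus a twist of $P$ by $G(k)$ is a module over the fiber $Y\ot Y^*$ of $A$ at the base point. It is therefore $U\ot Y$ for a simple $U\in\V$. Consequently every simple module functor $\N_\epsilon(H,Q)\to\V$ has type $\epsilon$. For $\epsilon=0$, those with internal End equal to $\one$ are obtained from the forgetful functor by means of $G(k)$ and $\Pi$. This proves uniqueness.
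\end{proof}

\begin{example}\label{ex3}
Let $p=0$. If $H\subset SL_2$ is a Borel subgroup, then $\Rep_\V(H)$ is not semisimple, so it is not exact over the semisimple category $\Rep_\V(SL_2)$. Thus exactness of $H$ has to be added to \cite[Theorem 6.6]{G2}. For $H=G=PGL_2$, the odd functions on $SL_2$ (with respect to its center) form a twisted function coalgebra. It does not come from a cocycle, since all invertible functions on $H\times H$ are constant.
\end{example}

\subsection{When all exact module categories are geometrical}
We need a lemma about ordinary algebras. The Ore extension step in its proof is the standard one, used for Hopf algebras in \cite{BZ}.

\begin{lemma}\label{ore}
Let $\Gamma$ be a connected solvable linear algebraic group. Assume that either $\dim\Gamma\le1$, or $p>0$ and the maximal torus of $\Gamma$ has dimension $\le1$, or $k=\overline{\mathbb{F}}_p$. Let $S$ be an ordinary $\Gamma$-algebra with $S^\Gamma=k$, in which every nonzero semi-invariant is invertible. Then $S$ is a finite module over a finitely generated central subalgebra.
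\end{lemma}

\begin{proof}
Choose normal subgroups $U_0\supset\dots\supset U_d=1$ of $\Gamma$, where $U_0$ is the unipotent radical and $U_i/U_{i+1}\cong\GG_a$. Put $S_i:=S^{U_i}$. Then $S_0$ is a twisted group algebra of a sublattice of the character lattice of $\Gamma$. It is commutative if the lattice has rank $\le1$, and its commutation scalars are roots of unity if $k=\overline{\mathbb{F}}_p$. So the conclusion holds for $S_0$.

The group $\GG_a$ acts on $S_{i+1}$ with invariants $S_i$. Define the degree and the leading coefficient of $s\in S_{i+1}$ to be those of its image under the coaction $S_{i+1}\to S_{i+1}[c]$. The leading coefficients in a given degree, together with $0$, form a $\Gamma$-stable ideal of $S_i$. By the Lie--Kolchin theorem, this ideal is $0$ or $S_i$. So each degree that occurs is attained by a monic element.

If $s$ has degree $n$ and $\binom{n}{j}\ne0$ in $k$, then the coefficient of $c^{n-j}$ in the coaction of $s$ has degree $j$. Assume that $S_{i+1}\neq S_i$, and let $e$ be the least positive degree. Then $e=1$ if $p=0$. If $p>0$, Lucas' theorem shows that $e$ is a power of $p$ dividing all degrees. Let $x$ be monic of degree $e$. Then $S_{i+1}=\bigoplus_jx^jS_i$, and $[x,S_i]\subset S_i$ since these commutators have degree less than $e$. Thus $S_{i+1}=S_i[x;\partial]$ for a derivation $\partial$.

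If $\dim\Gamma\le1$, it follows that $S$ is $k$, $k[t^{\pm1}]$ or $k[x]$. Otherwise $p>0$. Suppose that $S_i$ is finite over a finitely generated central subalgebra. Replacing that subalgebra by the subalgebra $C$ of its $p$-th powers, we may assume that $\partial$ is $C$-linear. As ${\rm End}_C(S_i)$ is a Noetherian $C$-module, there is a relation $\partial^{p^m}=\sum_{j<m}c_j\partial^{p^j}$ with $c_j\in C$. Then $y=x^{p^m}-\sum_{j<m}c_jx^{p^j}$ is central in $S_{i+1}$, and $S_{i+1}$ is finite over $C[y]$. The lemma follows by induction.
\end{proof}

Our second main result gives the exact range in which \cite[Theorem 6.12]{G2}, corrected as above, extends from finite group schemes to those of finite type.

\begin{theorem}\label{sharp}
Let $\V$ be finite, let $G$ be an affine group scheme of finite type in $\V$, and let $G'$ be the identity component of $G_\red$. Every indecomposable exact module category over $\Rep_\V(G)$ is geometrical if and only if one of the following holds:
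\begin{enumerate}
\item $p=0$ and $\dim G'\le1$;
\item $p>0$, and $G'$ is solvable with maximal torus of dimension $\le1$;
\item $k=\overline{\mathbb{F}}_p$, and $G'$ is solvable.
\end{enumerate}
In these cases the indecomposable exact module categories correspond bijectively to conjugacy classes of triples $(\epsilon,H,Q)$, where $H\subset G$ is any closed subgroup and $Q$ is a twisted function coalgebra of $H$.
\end{theorem}

\begin{proof}
{\em Sufficiency.} Let $\M$ be indecomposable and exact, with $\Ind(\M)=\Ind(\C)_A$. Regard $A$ as a $G'$-algebra. By Lemma \ref{index}, $\ind_{G'}^G$ is an exact faithful functor from $G'$-equivariant $A$-modules to $\Ind(\M)$. For $X\in\Rep_\V(G')$ it takes $X\ot A$ to $\ind_{G'}^G(X)\ot A\in\M$. Hence the objects $X\ot A$ have finite length, and simple objects have finite dimensional, so scalar, endomorphism algebras. By Lemma \ref{crit}, the $G'$-equivariant $A$-modules of finite length form a module category. We view it over the category $\mathcal{E}=\Rep(G')$ of ordinary representations.

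Let $\delta$ be a simple object of it, and $S:=\uEnd_{\mathcal{E}}(\delta)$. A nonzero semi-invariant of weight $\lambda$ in $S$ is an isomorphism $\lambda\ot\delta\to\delta$, so it is invertible. Also $S^{G'}=k$. By Lemma \ref{ore}, $S$ is finite over a finitely generated central subalgebra $C$.

If $N$ is simple and $\uHom_{\mathcal{E}}(N,\delta)\ne0$, then this space contains a semi-invariant by the Lie--Kolchin theorem. So $N$ is a twist of $\delta$ by a character, and $\uHom_{\mathcal{E}}(N,\delta)$ is a free left $S$-module of rank one. By left exactness, $\uHom_{\mathcal{E}}(N,\delta)$ is a finite $C$-module for every $N$ of finite length. Take $N=P\ot A$, where $P$ is a projective generator of $\V$. We find that $\Hom_{\Ind(\V)}(P,\delta)$ is a nonzero finite $C$-module. Hence for some maximal ideal $\mathfrak{m}\subset C$, the space
$$\Hom(P,\delta/\mathfrak{m}\delta)=\Hom(P,\delta)/\mathfrak{m}\Hom(P,\delta)$$
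is nonzero and finite dimensional. Since $C$ acts on $\delta$ by $A$-linear maps, $\delta/\mathfrak{m}\delta$ is a nonzero $A$-module in $\V$. So $\M$ is geometrical.

Homogeneous spaces of connected solvable groups are affine. The last assertion therefore follows from Lemma \ref{index} and Theorem \ref{geom}.

{\em Necessity.} Assume that none of (1)--(3) holds. We will find an algebraic subgroup $L\subset G'$ with $G'/L$ affine, and an ordinary $L$-algebra $A$, such that:
\begin{enumerate}
\item[(i)] $A$ is a simple Hopf module with $A^L=k$, and for every simple $X\in\Rep(L)$ the Hopf module $X\ot A$ is a finite multiple of $A$;
\item[(ii)] $A$ is not a finite module over its center.
\end{enumerate}
Granting this, let $\M$ be the category of $A$-modules in $\Ind(\Rep_\V(L))$ that have finite length as Hopf modules. By (i), its simple objects are the $U\ot A$ with $U\in\V$ simple. As $\Ext^1_A(U\ot A,J\ot N)=\Ext^1(U,J\ot N)=0$ for injective $J$, Lemma \ref{crit} shows that $\M$ is exact over $\Rep_\V(L)$. The subgroup $L\subset G$ is exact by Lemma \ref{index}, so $\M$ is exact over $\C$ by (M1). It is indecomposable already over $\V$. By Lemma \ref{exactsub}, the algebra $\uEnd_\C(A)=\ind_L^G(A)$ surjects onto $A$. By (ii), Proposition \ref{Nexact} and Theorem \ref{geom}, $\M$ is not geometrical.

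Suppose first that $G'$ is not solvable. Its reductive quotient contains a subgroup $\overline{L}$ isomorphic to $SL_2$ or $PGL_2$. Let $L\subset G'$ be its preimage. Then $G'/L$ is affine, and simple $L$-modules are $\overline{L}$-modules. By \cite[Theorem 1.1]{Bi}, which holds in any characteristic, a matrix $E\in GL_n(k)$, $n\geq2$, with ${\rm tr}(E^{-1}E^T)=-2$ gives a fiber functor $F$ on $\Rep(SL_2)$ that takes the standard module $V$ to $k^n$. Take
$$E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\\sqrt{-1}&0\end{pmatrix},\qquad n=4.$$
Let $A$ be the internal End of the simple object in the rank one module category over $\Rep(\overline{L})$ defined by $F$. Then $X\ot A\cong A^{\dim F(X)}$, which gives (i). For $X=V\ot V$ we get $A^4\cong A^{16}$ as $A$-modules. If $A$ were finite over its center, reducing modulo a maximal ideal of the center would give a contradiction. This proves (ii).

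Now suppose that $G'$ is solvable. If $p>0$, then $k\ne\overline{\mathbb{F}}_p$ and $G'$ contains $L=\GG_m^2$. If $p=0$, then $G'$ contains a connected subgroup $L$ of dimension $2$, which is $\GG_m^2$, $\GG_a^2$ or $\GG_m\ltimes\GG_a$. We use the familiar twists of these groups (cf. \cite{EG}).
\begin{itemize}
\item For $\GG_m^2$, let $A$ be the quantum torus $st=qts$, where $q$ is not a root of unity.
\item For $\GG_a^2$, let $A$ be the Weyl algebra, with the action by translations.
\item For $\GG_m\ltimes\GG_a$, let $A=k\langle t^{\pm1},x\rangle/([x,t]-t^{n+1})$. Here $\GG_a$ fixes $t$ and translates $x$, the weights of $t$ and $x$ are $1$ and $n$, and $-n$ is the weight of $\GG_m$ on $\GG_a$.
\end{itemize}
In each case the semi-invariants of any given character of $L$ form a line spanned by a unit, which gives (i). In each case $A$ is infinite dimensional with center $k$, which gives (ii).
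\end{proof}

\begin{example}
Theorem \ref{sharp} classifies all indecomposable exact module categories for unipotent algebraic groups in any positive characteristic, and for Borel subgroups of reductive groups over $\overline{\mathbb{F}}_p$. For the supergroup $GL(1|1)$ we have $G'=\GG_m^2$. So all indecomposable exact module categories over ${\rm sRep}(GL(1|1))$ are geometrical if and only if $k=\overline{\mathbb{F}}_p$.
\end{example}

\end{document}
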